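# A sharp Rademacher theorem on configuration spaces, and its converse for Poisson and Ruelle measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the probability measures on a configuration space for which every Lipschitz function is differentiable almost everywhere. We then prove the converse conjectured by Röckner and Schied: a Sobolev function with bounded gradient has a Lipschitz version. It holds for mixed Poisson measures on every complete manifold, and for Ruelle measures with singular potentials at every activity. For these measures the minimal and maximal Sobolev spaces also coincide. Both statements can fail under the general assumptions of Röckner and Schied.

## 1. Results

### Setting

We use the setting of [RS]. Let $X$ be a smooth, complete, connected Riemannian manifold, with $X=\mathbb R$ if $\dim X=1$. Let $\Gamma$ be the space of integer-valued Radon measures on $X$, and let
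$$\rho(\gamma,\omega)^2=\inf\Big\{\sum_i d(x_i,y_i)^2:\ \gamma=\sum_i\delta_{x_i},\ \omega=\sum_i\delta_{y_i}\Big\}\in[0,\infty].$$
Topological terms refer to the vague topology. A function is *$L$-Lipschitz* if $|u(\gamma)-u(\omega)|\le L\rho(\gamma,\omega)$ whenever $\rho(\gamma,\omega)<\infty$.

The tangent space is $T_\gamma\Gamma=L^2(X\to TX,\gamma)$, with norm $|\cdot|$. Let $\mathcal C$ be the space of cylinder functions $F(\langle f_1,\gamma\rangle,\dots,\langle f_k,\gamma\rangle)$ with $F\in C_b^\infty$ and $f_i\in C_c^\infty(X)$. Put
$$\mathcal C_L=\{v\in\mathcal C:|\nabla v|\le L\text{ everywhere}\}.$$
Given a probability measure $\mu$ on $\Gamma$, let $\mathbf L^2$ be the space of square-integrable sections of $T\Gamma$. When $\nabla$ is closable, $\mathcal F_0$ is the closure of $\mathcal C$ in the graph norm. When $\mu$ has an integration by parts formula, $W^{1,2}$ is the weak Sobolev space, recalled in §4. The domains in [RS] satisfy $\mathcal F_0\subset\mathcal F^{(c)}\subset\mathcal F\subset W^{1,2}$.

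Write $\exp_\gamma V=\sum_i\delta_{\exp_{x_i}V(x_i)}$. A function $u$ is *Hadamard differentiable* at $\gamma$, with gradient $G\in T_\gamma\Gamma$, if
$$\frac{u(\exp_\gamma t_kV_k)-u(\gamma)}{t_k}\to\langle G,V\rangle\qquad\text{whenever }t_k\to0\text{ and }V_k\to V\text{ in }T_\gamma\Gamma .$$

### What was known

Röckner and Schied [RS, Theorem 1.3] proved that Lipschitz functions are a.e. differentiable along the flows $\psi_t^*$ of compactly supported smooth vector fields. Their Assumption 1.1 requires, among other things, both quasi-invariance and integration by parts.

Their Theorem 1.5 is a converse for functions already known to have a $\rho$-continuous version. They conjectured that this hypothesis can be dropped, at least for mixed Poisson measures. They also asked whether $\mathcal F_0=\mathcal F$ beyond the conservative mixed Poisson case, and whether $\mathcal C_1$ determines $\rho$.

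The strongest later results I know are these.

* Dello Schiavo and Suzuki [DS1] proved that Lipschitz functions are Sobolev, over very general base spaces, under absolute continuity and closability hypotheses.
* In [DS2] they proved the conjecture for mixed Poisson measures on weighted manifolds **with Ricci curvature bounded below**. Suzuki [S] developed the curvature method for $\mathrm{sine}_\beta$.
* Kawamoto, Osada and Tanemura [KOT] identified their upper and lower Dirichlet forms when the associated infinite system of SDEs has a unique solution. They applied this to $\mathrm{sine}_2$ and to Ruelle potentials of class $C_0^3$. See also [CPY] on essential self-adjointness.

### What is new

**Theorem A.** *For any Borel probability measure $\mu$ on $\Gamma$, the following are equivalent.*

* (a) *If $v_n\in\mathcal C_1$ and $v_n\to0$ uniformly, then $\nabla v_n\to0$ weakly in $\mathbf L^2$.*
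* (b) *Every $\mu$-measurable Lipschitz function is Hadamard differentiable $\mu$-a.e.*
* (c) *For every bounded Borel Lipschitz $u$ and every flow $\psi_t^*$ as above, $t\mapsto u(\psi_t^*\gamma)$ is differentiable at $0$ for $\mu$-a.e. $\gamma$.*

*If these hold and $u$ is measurable and $L$-Lipschitz with $L>0$, there are $v_n\in\mathcal C_L$ such that, a.e., $v_n\to u$ and $\nabla v_n$ converges to the gradient of $u$.*

Closability implies (a), because a closed subspace is weakly closed. Quasi-invariance implies (c), by Fubini's theorem as in [RS, §7]. Absolute continuity of the conditional laws in balls also implies (c), by the Euclidean Rademacher theorem. So **each of these hypotheses alone** gives differentiability in all tangent directions.

The converse concerns two classes of measures.

**(P)** $\mu=\int\pi_{s\sigma}\,\lambda(ds)$ is a mixed Poisson measure on $X$. Here $\sigma$ has a smooth positive density, $\int s^2d\lambda<\infty$ and $\lambda(\{0\})<1$.

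**(R)** $X=\mathbb R^d$ and $\mu$ is a tempered grand canonical Gibbs measure with any activity $z>0$. The even pair potential $\phi$ satisfies:

* $\phi$ is superstable, lower regular, and bounded on $\{|x|>r\}$ for each $r>0$;
* $e^{-\phi}\in W^{1,1}_{loc}(\mathbb R^d)$, $\phi\in W^{1,1}_{loc}(\mathbb R^d\setminus\{0\})$, and $\nabla\phi\in L^1\cap L^2(e^{-\phi}dx)$;
* $|\phi(x)|+|x||\nabla\phi(x)|\le C|x|^{1-a}$ for large $|x|$, with some $a>\max(d+1,3d/2)$.

These classes contain every example in [RS], whose potentials have compact support. Class (R) also contains the Lennard-Jones gas in $d\le3$. It does not cover hard cores or logarithmic interactions.

**Theorem B.** *Let $\mu$ be of class (P) or (R).*

1. *$\mathcal F_0=W^{1,2}$.*
2. *For $L\ge0$, a function $u\in L^2(\mu)$ has an $L$-Lipschitz version if and only if $u\in W^{1,2}$ and $|\nabla u|\le L$ a.e. The version can be chosen Borel.*

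No curvature bound, conservativeness, second derivative of $\phi$, or uniqueness of the Gibbs measure is assumed.

**Theorem C.** *For $X=\mathbb R$ there are a measure satisfying Assumption 1.1 of [RS] and a bounded $u\in\mathcal F\setminus\mathcal F_0$ with $\nabla u=0$ that has no Lipschitz version.*

Lemma 2 answers the remaining question: $\mathcal C_1$ determines $\rho$.

**Sources of ideas.** The path-infimum and oscillating-sum constructions in §3 adapt ideas from the theory of differentiability with respect to general measures [AM, B, Sc]. For the link with closability in $\mathbb R^n$ see [ABM]. Closability and Rademacher's theorem for log-concave measures on Banach spaces are proved in [AGSS]. Lemma 2 uses Greene–Wu smoothing and a lattice argument familiar from extended metric spaces [AES].

## 2. Approximation by cylinder functions

We use the following facts from [RS, Lemmas 4.1 and 4.2].

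* $\rho$ is lower semicontinuous, and optimal matchings exist when $\rho<\infty$.
* For compact $K\subset\Gamma$, the distance $\rho_K$ to $K$ has compact sublevel sets.
* For concentric open balls $B_r$, the distance $\rho_{\omega,r}$ to $\{\eta:\eta_{B_r}=\omega_{B_r}\}$ increases to $\rho(\omega,\cdot)$ as $r\to\infty$.

Moving optimally matched points along minimizing geodesics gives a *geodesic* in $\Gamma$. In particular, functions in $\mathcal C_L$ are $L$-Lipschitz.

A function $w$ is *local* if $w(\gamma)=w(\gamma_K)$ for some compact $K\subset X$. Its *sections* are $w_m(x_1,\dots,x_m)=w(\sum\delta_{x_i})$.

**Lemma 1.** *Let $w(\gamma)=w(\gamma_K)$, let $\Lambda\supset K$ be bounded and open, and let $M\in\mathbb N$. Suppose all sections are $C^1$, respectively $W^{1,2}_{loc}$. Then there are polynomials $P$ in statistics $\langle f,\gamma\rangle$, $f\in C_c^\infty(\Lambda)$, for which $P_m-w_m$ is arbitrarily small in $C^1(\Lambda^m)$, respectively $W^{1,2}(\Lambda^m)$, for all $m\le M$.*

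*Proof.* The function $g_k(x)=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}w_{|S|}(x_S)$ vanishes outside $K^k$. Möbius inversion gives
$$w(\gamma)=\sum_k\frac1{k!}\sum_{i_1,\dots,i_k\text{ distinct}}g_k(x_{i_1},\dots,x_{i_k}).$$
For $k\le M$, approximate $g_k$ by sums of tensor products of functions in $C_c^\infty(\Lambda)$. For a tensor product, the inner sum is a polynomial in linear statistics, by inclusion–exclusion. ∎

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $h\in C_c^\infty(X)$ equal to $1$ on $\Lambda$, set
$$\zeta_\varepsilon(\gamma)=\chi\big(\varepsilon\sqrt{1+\langle h^2,\gamma\rangle}\big).$$
Then $\zeta_\varepsilon\in\mathcal C_{C\varepsilon}$, and $\zeta_\varepsilon=1$ near any given $\gamma$ for small $\varepsilon$. It vanishes when $\gamma(\Lambda)>4\varepsilon^{-2}$. Hence, for $P$ as in Lemma 1, $\zeta_\varepsilon P$ lies in $\mathcal C$ and has bounded gradient.

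**Lemma 2.** (i) *$\rho(\gamma,\omega)=\sup_{v\in\mathcal C_1}(v(\gamma)-v(\omega))$.*

(ii) *Let $\mu$ be any probability measure. Let $u$ be $\mu$-measurable and $L$-Lipschitz on a set of full measure. Then $v_n\to u$ a.e. for some $v_n\in\mathcal C_L$ (for $L=0$, some $v_n\in\mathcal C_{1/n}$). Moreover $u$ has a Borel version that is $L$-Lipschitz on $\Gamma$.*

*Proof.* (i) Only "$\le$" needs proof. The function $w=\rho_{\omega,r}\wedge c$ is $1$-Lipschitz and depends only on the points in $\overline B_{r+c}$. Put
$$w^\varepsilon(\gamma)=E\,w\Big(\sum_i\delta_{\exp_{x_i}\varepsilon\xi_i}\Big),$$
where the $\xi_i\in T_{x_i}X$ are independent with a smooth radial density supported in the unit ball. For small $\varepsilon$, the function $w^\varepsilon$ has smooth sections and depends only on the points in $K=\overline B_{r+c+1}$. Also $w^\varepsilon\to w$ pointwise.

Extend $\xi\in T_{x_0}X$ by radial parallel transport. The derivative of $x\mapsto\exp_x\varepsilon\xi$ at $x_0$ has norm at most $1+C\varepsilon$, uniformly for $x_0\in K$ and $|\xi|\le1$. Hence $|\nabla w^\varepsilon|\le1+C\varepsilon$, whatever the number of points.

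Apply Lemma 1 to $w^\varepsilon$, with accuracy $\varepsilon$ and $M\ge4\varepsilon^{-2}$. Then $\zeta_\varepsilon P\in\mathcal C_{1+C'\varepsilon}$, and $\zeta_\varepsilon P\to w$ pointwise as $\varepsilon\to0$. Let $r,c\to\infty$.

(ii) Let $L>0$. By Lusin's theorem, take a compact set of measure close to $1$ on which $u$ is continuous and $L$-Lipschitz. By (i), rescaling and adding constants, $\mathcal C_L$ approximates $u$ at any two points of this set.

The class $\mathcal C_L$ is stable under $v\mapsto-v$ and $(v,v')\mapsto\varepsilon\log(e^{v/\varepsilon}+e^{v'/\varepsilon})$, so its uniform closure is a lattice. The lattice Stone–Weierstrass theorem gives uniform approximation on the compact set, and Borel–Cantelli gives $v_n$. The case $L=0$ follows.

For the version, take $\limsup v_n$ where it is finite and $0$ elsewhere. ∎

## 3. Proof of Theorem A

We extend $\exp_\gamma$ and the inner product to square-summable lists of vectors, one for each point of $\gamma$ counted with multiplicity. If $V$ is finitely supported, then
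$$\rho(\exp_\gamma tV,\exp_\gamma tV')\le|t|\,(|V-V'|+o(1))\qquad(t\to0),\tag{1}$$
uniformly for bounded $V'$. Indeed, a point with $V_i=0$ contributes at most $t^2|V_i'|^2$ to the squared distance, and only finitely many other points remain.

By (1), a Lipschitz function is Hadamard differentiable at $\gamma$ once its one-sided derivatives equal $\langle G,V\rangle$ for a dense set of finitely supported $V\in T_\gamma\Gamma$.

### (a) implies (b)

**Step 1: a candidate gradient.** Suppose $v_n\in\mathcal C_L$ and $v_n\to0$ a.e. on a set $E$. We claim that $1_E\nabla v_n\to0$ weakly. By Egorov's theorem we may assume $\sup_E|v_n|<\varepsilon_n\to0$. Compose $v_n$ with a smooth $1$-Lipschitz function that is the identity on $[-\varepsilon_n,\varepsilon_n]$ and is bounded by $2\varepsilon_n$. Then (a) gives the claim.

For measurable Lipschitz $u$, we can therefore define $Du$ as the weak limit of $\nabla v_n$, for any $v_n\in\mathcal C$ with uniformly bounded gradients and $v_n\to u$ a.e. Such sequences exist by Lemma 2. The operator $D$ has these properties.

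* (D1) $Dv=\nabla v$ for $v\in\mathcal C_L$, and $Du=Du'$ a.e. on $\{u=u'\}$.
* (D2) If $u$ is $\ell$-Lipschitz on a measurable set $E$, then $|Du|\le\ell$ a.e. on $E$.
* (D3) If $u_k\to u$ a.e. with bounded Lipschitz constants, then $Du_k\to Du$ weakly.

Property (D1) follows from the claim. For (D2), also apply Lemma 2 to $\mu(\cdot\mid E)$. Property (D3) follows by a diagonal argument, since $\mathbf L^2$ is separable.

Let $u$ be Borel and $L$-Lipschitz. By Mazur's lemma, choose $v_n\in\mathcal C_L$ with $v_n\to u$ and $\nabla v_n\to Du$ at every point of a Borel set $\Omega$ of full measure.

Fix $f\in\mathcal C_M$ and $\delta\in(0,1)$, and put $e=\nabla f/|\nabla f|$. Let $A$ be the Borel set of $\gamma\in\Omega$ with $\nabla f(\gamma)\ne0$ and
$$\limsup_{s\downarrow0}\Big|\frac{u(\exp_\gamma se)-u(\gamma)}s-\langle Du,e\rangle\Big|>2L\sqrt{2\delta}.$$

**Step 2: every $1$-Lipschitz curve $c$ satisfies $|(f\circ c)'|\le(1-\delta)|\nabla f|\circ c$ a.e. on $c^{-1}(A)$.**

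Take $t$ with $\gamma=c(t)\in\Omega$ at which $f\circ c$ and all $v_n\circ c$ are differentiable. For $s>0$ write $c(t+s)=\exp_\gamma sV_s$ with $|V_s|\le1$. Then $(v_n\circ c)'(t)=\lim_{s\downarrow0}\langle\nabla v_n(\gamma),V_s\rangle$, and likewise for $f$. Since $\nabla v_n(\gamma)\to Du(\gamma)$,
$$\lim_n(v_n\circ c)'(t)=\lim_{s\downarrow0}\langle Du(\gamma),V_s\rangle,$$
and both limits exist.

A subsequence of $v_n\circ c$ converges uniformly, with weak* convergence of derivatives, to a Lipschitz function equal to $u\circ c$ on $c^{-1}(\Omega)$. So the displayed limit equals $(u\circ c)'(t)$ for a.e. $t\in c^{-1}(\Omega)$.

Suppose $(f\circ c)'(t)>(1-\delta)|\nabla f(\gamma)|$ at such a time. Then $|V_s-e|<\sqrt{2\delta}$ for small $s$. By (1) and $|Du|\le L$, we get $\gamma\notin A$. Reversing $c$ handles the other sign.

**Step 3: $\mu(A)=0$.** Otherwise there are $\beta\in(0,M)$ and a compact $K\subset A$ of positive measure on which $(1-\delta)|\nabla f|<\beta<|\nabla f|$.

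The lower semicontinuous functions $b_k=\min(M,\beta+k\rho_K)$ increase to $b=\beta1_K+M1_{K^c}$. Define
$$g_k(\gamma)=\inf\Big\{f(c(T))+\int_0^Tb_k(c(t))\,dt\Big\},$$
where the infimum is over $T\ge0$ and $1$-Lipschitz curves with $c(0)=\gamma$. Clearly $g_k\le f$.

Nearly optimal curves have $T\le T_0:=(2\|f\|_\infty+1)/\beta$. If their starting points lie in a compact set $K'$, they stay in the compact set $\{\rho_{K'}\le T_0\}$ and are vaguely equicontinuous. So they have convergent subsequences, and the limits are $1$-Lipschitz. Fatou's lemma shows that $g_k$ is lower semicontinuous.

The same compactness, with monotone convergence, gives a curve from $\gamma$ such that
$$\lim_kg_k(\gamma)\ge f(c(T))+\int_0^Tb(c(t))\,dt\ge f(\gamma).$$
The last inequality follows from Step 2. Thus $g_k\uparrow f$.

Concatenating with geodesics shows that $g_k$ is $M$-Lipschitz, and that
$$|g_k(\gamma)-g_k(\omega)|\le(\beta+k\rho(\gamma,\omega))\,\rho(\gamma,\omega)\qquad(\gamma,\omega\in K).$$
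Hence $g_k$ is $(\beta+k\varepsilon)$-Lipschitz on each set $K\cap\{j\beta\varepsilon\le g_k<(j+1)\beta\varepsilon\}$, as one sees by treating $\rho\le\varepsilon$ and $\rho>\varepsilon$ separately. By (D2), $|Dg_k|\le\beta$ a.e. on $K$. By (D3), $|\nabla f|\le\beta$ a.e. on $K$, a contradiction.

**Step 4: conclusion.** Apply Step 3 with rational $\delta$ and $f=\zeta_{1/n}\langle\varphi,\cdot\rangle$. Here $\varphi$ ranges over a countable $C^1$-dense subset of $C_c^\infty(X)$, and $\Lambda\supset\operatorname{supp}\varphi$ in the definition of $\zeta$. The gradients of these functions are finitely supported and dense in every $T_\gamma\Gamma$. So $u$ is a.e. Hadamard differentiable, with gradient $Du$.

Now let $u$ be only $\mu$-measurable. Take a compact $K$ on which $u$ is continuous, and $C>\max_K|u|$. The functions
$$u^+=C\wedge\inf_{\omega\in K}[u(\omega)+L\rho(\cdot,\omega)],\qquad u^-=(-C)\vee\sup_{\omega\in K}[u(\omega)-L\rho(\cdot,\omega)]$$
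are semicontinuous and Lipschitz. They satisfy $u^-\le u\le u^+$ on a $\rho$-neighbourhood of $K$, with equality on $K$. By (D1), both have gradient $Du$ a.e. on $K$, and hence so does $u$. Lusin's theorem finishes the proof of (b). The last assertion of Theorem A follows from Mazur's lemma, as in Step 1.

### (b) implies (c)

For the flow of a field $V$ we have $\psi_t^*\gamma=\exp_\gamma tV_t$ with $V_t\to V$.

### (c) implies (a)

Suppose (a) fails. Mazur's lemma gives $v_n\in\mathcal C_1$ with $v_n\to0$ uniformly and $\nabla v_n\to G$ a.e., where $G\ne0$ in $\mathbf L^2$. By Egorov's theorem, after passing to a subsequence there are a compactly supported smooth field $V$ and a compact $K$ of positive measure such that
$$\langle G,V\rangle\ge1\text{ on }K,\qquad\sum_n\sup_K\,(1+|V|)\,|\nabla v_n-G|\le\tfrac14 .$$
For any $n_1<n_2<\cdots$, put $S_k=\sum_{i\le k}(-1)^{i+1}v_{n_i}$. On $K$ we have $|\nabla S_k|\le5/4$. Also $\langle\nabla S_k,V\rangle$ is at least $3/4$ for odd $k$ and at most $1/4$ for even $k$.

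Start with $r_1=1$. Given $r_k$, choose in turn:

* $n_k>n_{k-1}$ with $\|v_{n_k}\|_\infty\le r_k$;
* $t_k\in(0,1/k)$ such that, for all $\gamma\in K$, we have $\rho(\psi_{t_k}^*\gamma,\gamma)\le r_k$ and the quotient $(S_k(\psi^*_{t_k}\gamma)-S_k(\gamma))/t_k$ is within $1/k$ of $\langle\nabla S_k,V\rangle$;
* $0<r_{k+1}\le\min(r_k/2,t_k/k)$ with $|\nabla S_k|\le2$ on $\{\rho_K\le5r_{k+1}\}$.

The last choice is possible because the compact sets $\{\rho_K\le r\}$ decrease to $K$.

Let $\tilde v_k$ be $v_{n_k}$ truncated between $\pm(4r_k-\rho_K)^+$. It is Borel and $1$-Lipschitz. Put $u_k=\sum_{i\le k}(-1)^{i+1}\tilde v_i$, so that $u_k=S_k$ on $\{\rho_K\le3r_k\}$.

The function $u_{k+1}$ is $\rho$-locally $3$-Lipschitz on $\{\rho_K<5r_{k+1}\}$, and it equals $u_k$ on $\{\rho_K>4r_{k+1}\}$. By induction, using geodesics, every $u_k$ is $3$-Lipschitz. The limit $u$ is bounded, Borel and $3$-Lipschitz, and $|u-u_k|\le2t_k/k$.

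At every point of $K$, the difference quotient of $u$ at time $t_k$ is within $5/k$ of $\langle\nabla S_k,V\rangle$. These quotients do not converge, so (c) fails. ∎

## 4. Preliminaries for Theorem B

In case (R), let $H(\eta)$ be the sum of $\phi(x-y)$ over unordered pairs in $\eta$, and let $W(\eta,\gamma)=\sum_{x\in\eta,y\in\gamma}\phi(x-y)$. Stability implies that $\phi$ is bounded below. In case (P) put $\phi=H=W=0$.

Both classes satisfy the Georgii–Nguyen–Zessin identity [NZ]
$$E\sum_{x\in\gamma}F(x,\gamma-\delta_x)=E\int F(x,\gamma)\,p(x,\gamma)\,dx.\tag{2}$$
Here $p=ze^{-W(x,\gamma)}$ in case (R), and $p=E[s\mid\gamma]\,\frac{d\sigma}{dx}$ in case (P).

In case (R), Ruelle's estimate [Ru, Corollary 5.3], quoted in the proof of [RS, Proposition 2.1], gives
$$\mu(\gamma(Q_j)\ge k)\le Ce^{-ck^2},\qquad Q_j=j+[-1,1]^d,\quad j\in\mathbb Z^d.\tag{3}$$
Write $\langle x\rangle=1+|x|$. By (3) and Jensen's inequality, $\mathfrak m(\gamma)=\sum_{x\in\gamma}\langle x\rangle^{1-a}$ has all exponential moments. We record three consequences. Their Poisson analogues are immediate.

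First, for a.e. $\gamma$, the function $p(\cdot,\gamma)$ lies in $W^{1,2}_{loc}\cap L^\infty_{loc}$ and is locally bounded away from zero off $\gamma$. In case (P) it may instead vanish identically when $\gamma=0$, and then the statements below about $p(\cdot,\gamma)$ are trivial.

Second, for compact $K$,
$$\sum_{x\in\gamma_K}\sum_{y\in\gamma-\delta_x}|\nabla\phi(x-y)|\in L^2(\mu).\tag{4}$$
Distant $y$ contribute at most $C\gamma(K)\mathfrak m(\gamma)$. For nearby $y$, use Cauchy–Schwarz, then (2) in the variable $y$ with the bound $p(y,\gamma)\le ze^{C\mathfrak m(\gamma)}e^{-\phi(x-y)}$ for $x\in\gamma$.

Third, iterating (2) shows that for bounded open $\Lambda$ the $m$-point density of $\gamma_\Lambda$ is
$$\varrho_m(x)=\frac{z^m}{m!}e^{-H(x)}E\big[1_{\gamma(\Lambda)=0}\,e^{-W(x,\gamma)}\big].$$
In particular, void probabilities are positive. With positive constants depending on $\Lambda$ and $m$,
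$$c\,e^{-H}\le\varrho_m\le Ce^{-H}\le C'.\tag{5}$$
For the lower bound, restrict to $\gamma$ with bounded $\mathfrak m$ and no point within distance $1$ of $\Lambda$.

For a compactly supported smooth field $V$, put
$$B_V(\gamma)=\sum_{x\in\gamma}\frac{\operatorname{div}_x(pV)}p(x,\gamma-\delta_x).$$
By (4), $B_V\in L^2(\mu)$. The space $W^{1,2}$ consists of those $u\in L^2(\mu)$ for which some $\nabla u\in\mathbf L^2$ satisfies
$$E[v\langle\nabla u,V\rangle]=-E[u(\langle\nabla v,V\rangle+vB_V)]\qquad\text{for all }v\in\mathcal C\text{ and all }V.\tag{6}$$
By (2), cylinder functions satisfy (6). So $\nabla$ is closable and $\mathcal F_0\subset W^{1,2}$.

Call a bounded Borel function $u$ *weakly differentiable with gradient $G$* if, for a.e. $\gamma$, the function $x\mapsto p(x,\gamma)u(\gamma+\delta_x)$ lies in $W^{1,1}_{loc}(X)$ and
$$\nabla_x[p\,u(\gamma+\delta_x)]=p\,G(\gamma+\delta_x,x)+u(\gamma+\delta_x)\nabla_xp.\tag{7}$$
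By (2), $G$ is a.e. unique.

We also use a standard **removability** fact. A bounded symmetric function on $X^m$ that is $W^{1,1}_{loc}$ off the diagonals, with gradient in $L^2_{loc}(X^m)$, belongs to $W^{1,2}_{loc}(X^m)$. If $\dim X\ge2$, this holds because the diagonals have codimension at least $2$. If $X=\mathbb R$, it holds because the traces from the two sides agree by symmetry.

**Lemma 3.** *If $u\in W^{1,2}$, then $u^k=(-k)\vee u\wedge k$ is weakly differentiable with gradient $1_{|u|<k}\nabla u$.*

*Proof.* Let $V$ be supported in a small ball $\Lambda$. In (6), take $v$ built from test functions that are constant near $\operatorname{supp}V$, so that $\langle\nabla v,V\rangle=0$. A monotone class argument gives
$$E[g\langle\nabla u,V\rangle]=-E[guB_V]$$
for every bounded measurable function $g$ of $(\gamma(\Lambda),\gamma_{\Lambda^c})$.

Take $g$ supported on $\{\gamma(\Lambda)=1\}$, apply (2), and let $V$ range over a countable dense set. This gives (7) distributionally on $\Lambda$, for a.e. $\gamma$ with $\gamma(\overline\Lambda)=0$. Dividing by $p$ along coordinate lines shows that $u(\gamma+\delta_\cdot)\in W^{1,2}(\Lambda)$, with gradient $\nabla u$.

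Truncating, and using countably many balls, gives (7) for $u^k$ on $X\setminus\gamma$. Its right side is locally integrable on $X$, and $pu^k$ is locally bounded. If $\dim X\ge2$, the points of $\gamma$ are removable.

If $X=\mathbb R$, we must exclude jumps at points of $\gamma$. There are none if the continuous version of $e^{-\phi}$ vanishes at $0$. Otherwise $\phi$ is essentially bounded. Then, for a.e. $\gamma$ with $\gamma(\overline\Lambda)=0$, the function $u^k(\gamma+\delta_x+\delta_y)$ has square-integrable gradient on $\Lambda^2$ off the diagonal. By removability it lies in $W^{1,2}_{loc}(\Lambda^2)$. So for a.e. $y$ it has no jump at $x=y$. By (2), this is the required statement. ∎

**Lemma 4.** *Let $\mu$ be Poisson or of class (R). Let $w$ be bounded and local, with sections in $W^{1,1}_{loc}$ off the diagonals.*

(i) *If $\nabla w\in\mathbf L^2$, then $w\in\mathcal F_0$, with this gradient.*

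(ii) *Let $\mathcal O$ be an open set with local indicator, and suppose $|\nabla w|\le L$ a.e. on $\mathcal O$. Then a version of $w$ satisfies $|w(\gamma)-w(\omega)|\le L\rho(\gamma,\omega)$ whenever a geodesic from $\gamma$ to $\omega$ lies in $\mathcal O$.*

*Proof.* (i) Let $w(\gamma)=w(\gamma_K)$. We first reduce to sections in $W^{1,2}_{loc}(X^m)$. In the Poisson case this is removability.

In case (R), take $h\in C_c^\infty$ with $1_K\le h\le1$. Put $\vartheta_k=1\wedge(k+1-\phi)^+$, which is a Lipschitz function of $e^{-\phi}\in W^{1,2}_{loc}$. Set
$$Z_k(\gamma)=\prod_{\{x,y\}\subset\gamma}\big[1-h(x)h(y)(1-\vartheta_k(x-y))\big].$$
By (4) and dominated convergence, $Z_k\to1$ and $\nabla Z_k\to0$ in $L^2$. Hence $wZ_k\to w$ in the graph norm.

For a fixed number of points, $H(\gamma_K)$ is bounded above where $Z_k\ne0$. So (5) and removability put the sections of $wZ_k$ in $W^{1,2}_{loc}$.

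Now suppose $w$ has such sections. Then $\zeta_\varepsilon w\to w$ in the graph norm. By Lemma 1 and the upper bound in (5), $\zeta_\varepsilon w$ is a graph-norm limit of functions $\zeta_\varepsilon P\in\mathcal C$.

(ii) By (5) and removability, each section has a continuous, locally $L$-Lipschitz version on the corresponding open subset of $X^m$. By continuity, these versions are symmetric and are unchanged by adding distant points. They define a local version of $w$ on $\mathcal O$. Along a geodesic only finitely many points meet a given compact set, so the estimate follows. ∎

The core of Theorem B is the following statement, proved in the next two sections.

**Proposition 5.** *Let $\mu$ be Poisson or of class (R). Let $u$ be bounded and weakly differentiable with gradient $G\in\mathbf L^2$. Then $u\in\mathcal F_0$ and $\nabla u=G$. If $|G|\le L$ a.e., then $u$ is $L$-Lipschitz on a set of full measure.*

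We may assume $|u|\le1$. For the first assertion it suffices to find $w_n\in\mathcal F_0$ with $w_n\to u$ in $L^2$ and $\nabla w_n$ bounded in $\mathbf L^2$. Weak compactness then gives $u\in\mathcal F_0$, and Lemma 3 identifies the gradient. From now on the subscript in $w_n$ is a sequence index.

We use Bessel's inequality in this form. If the $s_x$ are independent centred vectors and $|U|\le1$, then
$$\sum_x|E[Us_x]|^2\le\sup_xE|s_x|^2.\tag{8}$$

## 5. Proposition 5 for Poisson measures

Let $\mu=\pi_\sigma$. By completeness there is $\theta\in C_c^\infty(X;[0,\pi/2])$ with $\theta=\pi/2$ on $B_n$ and $|\nabla\theta|\le1/n$. Put $q=\sin^2\theta$.

Keep each $x\in\gamma$ independently with probability $q(x)$, and let $\epsilon_x$ be the indicator that it is kept. Add an independent Poisson process $\eta$ of intensity $(1-q)\sigma$, and call the result $\gamma'$. Then $\gamma'$ has law $\mu$ and agrees with $\gamma$ on $B_n$. Since local functions are dense in $L^2$, the local functions $w_n(\gamma)=E[u(\gamma')\mid\gamma]$ converge to $u$ in $L^2$.

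The sections of $w_n$ are
$$\sum_{S}\prod_{i\in S}q(x_i)\prod_{i\notin S}(1-q(x_i))\;E\,u\Big(\eta+\sum_{i\in S}\delta_{x_i}\Big).$$
The law of $\eta$ is absolutely continuous with respect to $\mu$, and $E|G(\gamma')|^2<\infty$. So (2), (7) and Fubini's theorem allow weak differentiation:
$$\nabla w_n(\gamma,x)=E[\epsilon_xG(\gamma',x)\mid\gamma]+E[u(\gamma')s_x\mid\gamma],\qquad s_x=\frac{(\epsilon_x-q)\nabla q}{q(1-q)}(x).$$
Here $s_x=0$ where $q\in\{0,1\}$. Given $\gamma$, the $s_x$ are independent and centred, with second moment at most $4|\nabla\theta|^2$. By (8),
$$|\nabla w_n|\le E[\,|G(\gamma')|\mid\gamma]+2/n.$$
Lemma 4(i) gives the first assertion. For the second, use Lemma 4(ii) with $\mathcal O=\Gamma$ and pass to an a.e. convergent subsequence. ∎

## 6. Proposition 5 for Ruelle measures

We keep the points in a large box, resample a surrounding shell cell by cell, and then resample the exterior. The resulting error in the gradient has size $n^{o(1)}$ and is concentrated near the shell. Averaging over polynomially many disjoint shells makes it vanish.

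### Labels

Let $\|\cdot\|$ be the maximum norm. Choose $\theta\in C_c^\infty((-1,1)^d)$ whose translates $\theta_j=\theta(\cdot-j)$ satisfy $\sum_{j\in\mathbb Z^d}\theta_j^2=1$. Independently give each $x\in\gamma$ the label $j$ with probability $\theta_j(x)^2$. Let $\xi_j$ consist of the points labelled $j$, and put $\xi_S=\sum_{j\in S}\xi_j$.

Let $\pi_j$ be the Poisson law with intensity $z\theta_j^2dx$. Iterating (2) shows that, for finite $S$, the law of $\xi$ is proportional to
$$e^{-H(\xi_S)-W(\xi_S,\xi_{S^c})}\ \bigotimes_{j\in S}\pi_j(d\xi_j)\otimes P\big(d(\xi_j)_{j\notin S};\ \xi_S=0\big).\tag{9}$$

Fix a large $n$ and put $k_j=(\log(n+\|j\|))^{2/3}$. Let $A$ be the event that $|\xi_j|\le k_j$ for all $j$, where $|\xi_j|$ is the number of points. Let $\nu$ be the law of $\xi$ given $A$.

For $R\ge10n$, let $A_R$ impose these constraints only for $\|j\|\le3R$. Put
$$\mathcal O_n=\{\gamma:\gamma(Q_j)\le k_j\text{ for all }\|j\|\le3R\}.$$
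This set is open and has a local indicator. By (3), $P(A)\to1$ and $\mu(\mathcal O_n)\to1$ as $n\to\infty$, uniformly in $R$.

Since $a>d+1$, any configuration $\eta$ obeying the constraints satisfies
$$\sum_{x\in\eta}\phi^-(x-y)\le C(\log n)^{2/3}\qquad(\|y\|\le2n+1).\tag{10}$$
All bounds written $n^{o(1)}$ below are deterministic and uniform in $R$.

### Resampling

Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)(2a-2d)>d$, which is possible because $a>3d/2$. Put $\ell=\lfloor n^{1-\varepsilon}\rfloor$ and $N=\lfloor n/(2\ell)\rfloor$. For each of the $N$ radii $r=n,n+2\ell,\dots,n+2(N-1)\ell$, divide the labels into
$$I=\{\|j\|\le r\},\qquad B=\{r<\|j\|\le r+\ell\},\qquad O=\{\|j\|>r+\ell\}.$$
Define
$$\lambda_j(d\tau)=1_{|\tau|\le k_j}e^{-H(\tau)}\pi_j(d\tau),\qquad\lambda_O=\nu(\,\cdot\,;\xi_{I\cup B}=0),$$
$$\chi_R(x)=\prod_{i=1}^d\chi(x^i/R),\qquad W_R(\tau,\eta)=\sum_{y\in\tau,\,x\in\eta}\chi_R(x)\phi(x-y).$$

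On $A_R$, perform these steps.

1. For each $j\in B$, in a fixed order, delete $\xi_j$. Insert $\tau_j$ with law proportional to $e^{-W_R(\tau_j,\eta)}\lambda_j(d\tau_j)$, where $\eta$ is the rest of the current configuration.
2. Delete $\xi_O$. Insert $\tau_O$ with law proportional to $e^{-W(\xi_I+\tau_B,\tau_O)}\lambda_O(d\tau_O)$.

The normalizing constants are finite by (10). They are bounded below by some $c(n)>0$. In the first step this follows by considering $\tau_j=0$. In the second, consider $\tau_O$ with no point in $[-2n-2,2n+2]^d$. These have positive mass by (2), since deleting points preserves $A$.

Put $\gamma'=\xi_I+\tau_B+\tau_O$ and
$$U=1_{A_R}u(\gamma'),\qquad w^r(\gamma)=E[U\mid\gamma],\qquad w_n=\frac1N\sum_rw^r.$$
These functions of $\gamma$ are bounded and local.

### Choice of $R$

We claim that, for fixed $n$ and $r$ and for $0\le F\in L^1(\mu)$,
$$\lim_{R\to\infty}E[1_{A_R}F(\gamma')]=E[1_AF(\gamma)].\tag{11}$$
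When $R=\infty$, each step is a conditional resampling for $\nu$, by (9). So the procedure preserves $\nu$.

Let $q^R(\xi,\tau)$ be the transition density with respect to $\boldsymbol\lambda=\bigotimes_{j\in B}\lambda_j\otimes\lambda_O$. Then $1_{A_R}q^R\to1_Aq^\infty$ pointwise. By (10), on $A_R$ we have $q^R\le C(n)e^{-W^\times}$. Here $W^\times$ is the total interaction between distinct blocks among $\xi_I$, the $\tau_j$, and $\tau_O$.

By (9) and the exponential moments of $\mathfrak m$, the law of $(\xi_j)_{j\in I}$, restricted to the constraints, is at most $C(n)e^{-H(\xi_I)}\bigotimes_{j\in I}\pi_j$. By (9) again, the product of these two bounds is a constant multiple of $\nu$. Dominated convergence proves (11). The same bound shows that the law of $\gamma'$ on $A_R$ is absolutely continuous with respect to $\mu$.

Let $u_n$ be the conditional expectation of $u$ given the points with $\|x\|\le n-1$. Then $u_n(\gamma')=u_n(\gamma)$ on $A_R$. Fix $R=R(n)$ so large that, for all $N$ radii,
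$$E[1_{A_R}F(\gamma')]\le EF+1/n\qquad\text{for }F=|G|^2\text{ and }F=|u-u_n|^2.\tag{12}$$
Since $u_n\to u$ in $L^2$ and $P(A_R)\to1$, we get $w_n\to u$ in $L^2$.

### The gradient

A section of $w^r$ is a finite sum, over labellings $(j_i)$ allowed by $A_R$, of terms
$$\prod_i\theta_{j_i}(x_i)^2\int u(\xi_I+\tau)\,q^R(\xi,\tau)\,\boldsymbol\lambda(d\tau).$$
Consider the dependence on one point $x$. The Boltzmann factors and reciprocal normalizers in $q^R$ lie in $W^{1,2}_{loc}\cap L^\infty_{loc}$.

If $x\notin\xi_I$, the factor $u(\xi_I+\tau)$ does not depend on $x$. If $x\in\xi_I$, then $q^R$ contains the factor $e^{-W(x,\tau)}$. This differs from $p(x,\gamma'-\delta_x)$ by a Sobolev factor that is independent of $\tau$ and, off the diagonals, locally bounded above and away from zero. By (9), identity (7) applies for almost all values of the other variables.

The derivatives of the integrands are locally integrable off the diagonals, by (5), (12) and the bounds below. Fubini's theorem therefore shows that the sections are $W^{1,1}_{loc}$ there, and
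$$\nabla w^r(\gamma,x)=E[1_{A_R}1_{x\in\xi_I}G(\gamma',x)\mid\gamma]+E[Us_x\mid\gamma]-\sum_{j\in B\cup\{O\}}E[U\tilde\Phi_{x,j}\mid\gamma].\tag{13}$$
The notation is as follows.

* $s_x=2\nabla\theta_i(x)/\theta_i(x)$, where $i$ is the label of $x$.
* $\Phi_{x,j}$ is the $x$-gradient of the interaction energy used to sample $\tau_j$. It is zero if $x$ has already been deleted.
* $\tilde\Phi_{x,j}=\Phi_{x,j}-E[\Phi_{x,j}\mid\text{past}]$, where the past consists of $\xi$ and the earlier steps. The centring comes from differentiating the normalizer.

We now bound the three kinds of error in the norm of $T_\gamma\Gamma$, after averaging over $r$.

**Label errors.** Given $\gamma$, the $s_x$ are independent and centred, with bounded second moments. By (8), the error has norm at most $C$ for each $r$.

If $\gamma\in\mathcal O_n$, then $A_R$ holds for every labelling. In that case $E[U\mid\xi]$ does not depend on the label of $x$ unless $r<\|x\|<r+\ell+1$. So the errors for different $r$ have disjoint supports, and their average has norm at most $CN^{-1/2}$.

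**Shell errors.** For $j\in B$, we have $\Phi_{x,j}=0$ if $\|x\|\ge2R$. In general,
$$E[|\Phi_{x,j}|^2\mid\text{past}]\le n^{o(1)}\langle x-j\rangle^{-2a}.\tag{14}$$
When $|x-j|$ exceeds a fixed constant, this follows from $|\tau_j|\le k_j$ and $|\nabla_x(\chi_R(x)\phi(x-y))|\le C|x-y|^{-a}$. For the remaining $x$, Cauchy–Schwarz, the Mecke formula for $\pi_j$, and (10) bound the left side by
$$k_j\,z\,e^{C(\log n)^{2/3}}\int|\nabla\phi|^2e^{-\phi}\,dy=n^{o(1)}.$$

Let $\Delta_j$ be the increment at step $j$ of the martingale of conditional expectations of $U$. Put $\alpha_j^2=E[\Delta_j^2\mid\xi]$. Then $\sum_{j\in B}\alpha_j^2\le1$, and by (14),
$$|E[U\tilde\Phi_{x,j}\mid\xi]|=|E[\Delta_j\tilde\Phi_{x,j}\mid\xi]|\le n^{o(1)}\alpha_j\langle x-j\rangle^{-a}.$$
The $N$ shells are disjoint, so each $j$ in their union has a single $\alpha_j$, and $\sum_j\alpha_j^2\le N$.

We have $\sum_j\langle x-j\rangle^{-a}\le C$. On $A_R$ we also have $\sum_{x\in\gamma,\|x\|<2R}\langle x-j\rangle^{-a}\le n^{o(1)}$ for each such $j$. By Cauchy–Schwarz, the averaged error, given $\xi$, has squared norm at most
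$$\frac{n^{o(1)}}{N^2}\sum_{x\in\gamma,\,\|x\|<2R}\Big(\sum_j\alpha_j\langle x-j\rangle^{-a}\Big)^2\le\frac{n^{o(1)}}N\to0 .$$
Jensen's inequality gives the same bound given $\gamma$.

**Exterior errors.** Only points $x\in\xi_I$ contribute, and there are at most $n^{d+o(1)}$ of them. They are at distance at least $\ell-1$ from $\tau_O$, which obeys the constraints. So $|\Phi_{x,O}|\le n^{o(1)}\ell^{d-a}$. The squared norm of the error is at most $n^{d+o(1)}\ell^{2d-2a}$, which tends to $0$ by the choice of $\varepsilon$.

### Conclusion

We have found constants $\delta_n\to0$ such that, a.e.,
$$|\nabla w_n|\le\frac1N\sum_rE[1_{A_R}|G(\gamma')|\mid\gamma]+\delta_n+C1_{\mathcal O_n^c}.$$
By (12), these gradients are bounded in $\mathbf L^2$. Lemma 4(i) gives $w_n\in\mathcal F_0$, so $u\in\mathcal F_0$.

Now suppose $|G|\le L$. Then $|\nabla w_n|\le L+\delta_n$ a.e. on $\mathcal O_n$. Take the versions from Lemma 4(ii), and a subsequence converging to $u$ on a set $\Omega$ of full measure. By (3) and Borel–Cantelli, we may assume that each $\gamma\in\Omega$ satisfies
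$$\gamma(j+[-2,2]^d)\le C(\gamma)\sqrt{\log(2+\|j\|)}\qquad\text{for all }j.$$

Let $\gamma,\omega\in\Omega$ be at finite distance. Along a geodesic between them, at most $\rho(\gamma,\omega)^2$ points move farther than $1$. So every configuration on it has at most
$$\rho(\gamma,\omega)^2+C(\gamma)\sqrt{\log(2+\|j\|)}$$
points in $Q_j$. For large $n$ this is at most $k_j$ for all $j$, and the geodesic lies in $\mathcal O_n$. Hence $|w_n(\gamma)-w_n(\omega)|\le(L+\delta_n)\rho(\gamma,\omega)$. Let $n\to\infty$. ∎

## 7. Proof of Theorem B

Since $\nabla$ is closable, Theorem A applies. Truncating its approximants shows that a bounded measurable $L$-Lipschitz function lies in $\mathcal F_0$, with $|\nabla u|\le L$. Truncating $u$ extends this to $u\in L^2$. This proves the "only if" part of assertion 2.

Let $\mu$ be Poisson or of class (R), and let $u\in W^{1,2}$. By Lemma 3 and Proposition 5, the truncations $u^k$ lie in $\mathcal F_0$, and they converge to $u$ in the graph norm. If $|\nabla u|\le L$, they are all $L$-Lipschitz on one set of full measure, and hence so is $u$. Lemma 2 supplies the Borel version.

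It remains to treat mixtures. By Lemma 2, if $g$ is bounded, Borel and $0$-Lipschitz and $v\in\mathcal C$, then
$$gv\in\mathcal F_0,\qquad\nabla(gv)=g\nabla v.\tag{15}$$

**Case $\sigma(X)<\infty$.** On each set $\{\gamma(X)=m\}$, the measure $\mu$ is a positive multiple of $\pi_\sigma$. So assertion 2 follows from Lemma 3 and the Poisson case.

For assertion 1, let $u\in W^{1,2}(\mu)$ be orthogonal to $\mathcal F_0$. By (15), $u1_{\gamma(X)=m}$ is orthogonal to $\mathcal C$ in the graph norm of $\pi_\sigma$. By Lemma 3 and Proposition 5, it belongs to $\mathcal F_0(\pi_\sigma)$. Hence $u=0$.

**Case $\sigma(X)=\infty$.** Choose compactly supported $1$-Lipschitz functions $h_n:X\to[0,1]$ with $\sigma(h_n^2)\ge2^n$. Put
$$S_n=\langle h_n^2,\gamma\rangle/\sigma(h_n^2),\qquad S=\limsup_n S_n.$$
Under $\pi_{s\sigma}$, the variable $S_n$ has mean $s$ and variance at most $s2^{-n}$, so $S=s$ a.s. Also $\sqrt{S_n}$ is $2^{-n/2}$-Lipschitz. Thus $S(\gamma)=S(\omega)$ whenever $\rho(\gamma,\omega)<\infty$.

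Let $u\in W^{1,2}(\mu)$. By Lemma 3 and Proposition 5, for $\lambda$-a.e. $s$ we have $u\in\mathcal F_0(\pi_{s\sigma})$, with the same gradient. The case $s=0$ is trivial.

Suppose $u$ is orthogonal to $\mathcal F_0(\mu)$. Applying (15) to bounded functions of $S$ shows that, for each $v\in\mathcal C$, the function $u$ is orthogonal to $v$ under $\pi_{s\sigma}$ for a.e. $s$. Approximating the parameters $F,f_1,\dots,f_k$ in $C^1$ on compact sets, with uniform bounds, gives one countable subset of $\mathcal C$ that is dense for all $s$. So $u=0$, which proves assertion 1.

Finally suppose $|\nabla u|\le L$. The parameters range over a countable union of separable metric spaces. So each $\mathcal C_{L+1/n}$ has a countable subset $\{v_{n,j}\}_j$ that is sequentially dense for pointwise convergence. By the Poisson case and Lemma 2, for a.e. $s$ there is a least index $j_n(s)$ with
$$\int\big(|u-v_{n,j_n(s)}|\wedge1\big)\,d\pi_{s\sigma}<2^{-n}.$$
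It is measurable in $s$. Set it equal to $1$ for the remaining $s\in[0,\infty]$.

The functions $\gamma\mapsto v_{n,j_n(S(\gamma))}(\gamma)$ are $(L+1/n)$-Lipschitz and converge to $u$ $\mu$-a.e. Lemma 2 gives the required version. ∎

## 8. Proof of Theorem C

Let
$$\alpha(x)=\frac{\sin(x^2)}{4\sqrt{1+x^2}}.$$
Then $\alpha\in L^2(\mathbb R)$, $|\alpha'|\le3/4$, and $R^{-1}\int_0^R(\alpha')^2\to1/8$. Let $\pi_t$ be the Poisson measure with intensity $(1+t\alpha')\,dx$, and put $\mu=\int_0^1\pi_t\,dt$.

Let $u(\gamma)$ be the truncation to $[0,1]$ of
$$\limsup_n\frac8{n^2}\sum_{x\in\gamma\cap[0,n^2]}\alpha'(x).$$
Under $\pi_t$, these variables have means tending to $t$ and variances $O(n^{-2})$. So $u=t$ $\pi_t$-a.s.

Moving finitely many points does not change $u$. Hence the Radon–Nikodym derivatives of $\mu$ under flows, and its functions $B_V$, are those of $\pi_t$ with $t=u(\gamma)$. The intensities are smooth and uniformly positive, with derivatives locally bounded uniformly in $t$. So Assumption 1.1 of [RS] holds. Since $u$ is bounded and invariant under all the flows, the definition of $\mathcal F$ in [RS] gives $u\in\mathcal F$ and $\nabla u=0$.

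For $v\in\mathcal C$, differentiating the Poisson law and integrating by parts gives
$$\frac d{dt}\pi_t(v)=E_t\int[v(\gamma+\delta_x)-v(\gamma)]\,\alpha'(x)\,dx=-E_t\int\partial_xv(\gamma+\delta_x)\,\alpha(x)\,dx.$$
The intensities are at least $1/4$. By Cauchy–Schwarz and the Mecke formula,
$$\sup_{s,t\in[0,1]}|\pi_t(v)-\pi_s(v)|\le2\|\alpha\|_{L^2}\|\nabla v\|_{\mathbf L^2}.$$

If $u\in\mathcal F_0$, there would be $v_n\in\mathcal C$ with $v_n\to u$ in $L^2(\mu)$ and $\nabla v_n\to0$. The functions $t\mapsto\pi_t(v_n)$ would then converge to $t$ in $L^2(0,1)$ while their oscillations tend to zero. This is impossible, so $u\notin\mathcal F_0$.

By Theorem A and closability, every bounded measurable Lipschitz function lies in $\mathcal F_0$. A Lipschitz version of $u$ could be truncated to $[0,1]$, so none exists. ∎
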